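\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\Sp}{\mathbb S}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Robust Gram operator estimates on every set of directions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We estimate the quadratic form of the Gram operator of a heavy-tailed random vector in a separable Hilbert space, assuming only a bound on its kurtosis. A theorem of Giulini controls the relative error in all directions in terms of an effective dimension. We construct estimators that do better on smaller sets of directions, without being told the set. The effective dimension is replaced by its geometric mean with the squared Gaussian width of the set, with a logarithmic gain, plus a term that involves only the far tail of the spectrum. We also show that both terms are unavoidable. In particular, under bounded kurtosis no estimator matches on all sets the accuracy that the empirical estimator has on Gaussian data.
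\end{abstract}

\tableofcontents

\section{Introduction}

Let $X$ be a random vector in a separable Hilbert space $\HH$ with $\E\|X\|^2<\infty$, for instance the image of an observation under the feature map of a kernel. Principal component analysis and related spectral methods depend on the law $\mathrm P$ of $X$ through the Gram operator $Gu=\E[\ip uX X]$, that is, through the quadratic form
\[
N(\theta)=\ip{\theta}{G\theta}=\E\ip\theta X^2 .
\]
We want to estimate $N$ from an i.i.d.\ sample $X_1,\dots,X_n$, given only a number $\kappa\ge1$ such that
\begin{equation}\label{kurt}
\E\ip\theta X^4\le\kappa N(\theta)^2,\qquad\theta\in\HH .
\end{equation}
Building on the PAC-Bayesian method of Catoni (see \cite{Cat}), Giulini \cite[Propositions 2.3 and 3.2]{Giu} constructs an estimator of $N$, which is not itself a quadratic form, with the following property. Given a threshold $\sigma>0$, with probability $1-2\epsilon$ and for all unit vectors $\theta$, its error relative to $\max\{N(\theta),\sigma\}$ is at most of order
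\begin{equation}\label{old}
\sqrt{\frac\kappa n\Bigl(\frac{\Tr G}{\max\{N(\theta),\sigma\}}+\log\frac{\log n}{\epsilon}\Bigr)},
\end{equation}
provided that this quantity is small.

The optimal rate in operator norm is now known, also with corrupted data \cite{CG,MZ,AZ,OR}, and the theory has been extended to tensors \cite{ORT}. Relative bounds in terms of $\Tr[G(G+\sigma)^{-1}]$ are proved in \cite{OsR}, and direction-dependent bounds in \cite{LM,AM}. Like \eqref{old}, these results are uniform over the whole sphere and pay for its complexity.

An algorithm, however, often evaluates $N$ only in data-dependent directions that stay in a much smaller set $T$, such as a set of compressible vectors or a neighbourhood of the true eigenvectors. This set may depend on $\mathrm P$, and so it need not be known. With Gaussian data this does not matter, because the empirical estimator has an error of order $w(T)/\sqrt n$ on every set $T$, where $w(T)$ is the Gaussian width. Bartl and Mendelson \cite{BM} reach the same accuracy with heavy tails, but their estimator is built from $T$ and from an approximation of the $L^2(\mathrm P)$ distances. Medians of means and trimmed means have been analysed on a given class through its VC dimension or its Rademacher complexity \cite{Dep,ORe}. The Gaussian width controls neither.

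We ask what one estimator can achieve on all sets. Our main result, Proposition \ref{hilbert}, replaces the complexity term in \eqref{old}, on any set of width $w\ge1$ where $N\ge\sigma$, by
\begin{equation}\label{new}
w\sqrt{\frac{D}{\log(e+D/w^2)}}\;+\;\frac1\sigma\sum_{i>m}\lambda_i,
\qquad D=\sum_i\min\Bigl\{1,\frac{\lambda_i}\sigma\Bigr\}\le\frac{\Tr G}\sigma .
\end{equation}
Here $\lambda_1\ge\lambda_2\ge\cdots$ are the eigenvalues of $G$, and $m$ is of order $n/\kappa$. The quantity \eqref{new} is at most of order $D$, and it can be smaller than $\sqrt D$. The estimator depends on $\kappa$, but not on $T$, $\sigma$, $\epsilon$ or $\Tr G$. Lower bounds valid for all estimators show that neither term can be dropped. They give the exact order of the first term, logarithm included, when $w^2\le D^{1-\eta}$ for a fixed $\eta>0$. To our knowledge, neither these upper bounds nor the lower bounds were known.

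Several tools are borrowed. Gaussian perturbation of the parameter comes from \cite{Cat,Giu}, and the independent perturbation of the two arguments of a bilinear form from \cite{CG}. PAC-Bayesian bounds for counts and medians appear in \cite{OR,MiZ}. We adapt by intersecting confidence intervals, a form of Lepski's method used in \cite{DLLO}. A preliminary estimate of $G$ is used in \cite{OsR}, and robust estimates are summed along a telescoping series in \cite{BM}. Our series follows estimated eigenspaces, so that the set $T$ enters only the analysis.

Section \ref{sec:fin} treats the finite-dimensional case, where a simple estimator suffices. Section \ref{sec:inf} contains the dimension-free result. Section \ref{sec:low} compares these bounds with the Gaussian behaviour of the empirical estimator and states the lower bounds. Section \ref{sec:gen} lists extensions, and the proofs are in Section \ref{sec:proofs}.

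\section{The finite-dimensional setting}\label{sec:fin}

The following notation is used throughout. The letters $c,C$ denote positive absolute constants that may change from line to line, $\epsilon\in(0,1/2]$, and $\|u\|_G=N(u)^{1/2}$. An event holds with probability at least $1-\epsilon$ if it contains a measurable event that does. For a nonempty subset $T$ of the unit sphere $\Sp$ and a threshold $\sigma>0$, put
\[
\overline T=\Bigl\{\frac{\theta}{\sqrt{\max\{N(\theta),\sigma\}}}:\theta\in T\Bigr\},\qquad
w(T)=\E\sup_{\theta\in\overline T}\ip\theta\Gamma,\qquad
D_\sigma=\sum_i\min\Bigl\{1,\frac{\lambda_i}{\sigma}\Bigr\},
\]
where $\Gamma$ is a centred Gaussian vector with covariance $G$. The set $\overline T$ lies in
\[
\Theta_\sigma=\{\theta:N(\theta)\le1,\ \sigma\|\theta\|^2\le1\}.
\]
The Cauchy--Schwarz inequality gives $w(T)^2\le2\Tr[G(G+\sigma)^{-1}]\le2D_\sigma$ and $w(T)^2\le\dim\HH$. Finally, let
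\[
\Psi(w,D)=w\sqrt{\frac D{\log(e+D/w^2)}},\qquad\Psi(0,D)=0 .
\]

We now define the estimator. Put $C_0=15000$ and let $m$ be the largest power of two such that
\begin{equation}\label{defm}
72\,C_0\sqrt{\kappa m/n}\le1 .
\end{equation}
The hypotheses of our upper bounds ensure that $m\ge1$. We call $1,2,4,\dots,m$ the \emph{levels}, and $k$ always denotes a power of two. At level $k$, form $1280k$ disjoint blocks of $\lfloor n/(1280k)\rfloor$ observations. Let $M_k(u,v)$ be the median (the mean of the two middle values) of the block averages of $\ip u{X_i}\ip v{X_i}$. The top level provides a rough scale
\[
\widehat s(u)=M_m(u,u)^{1/2}.
\]
Given $a\ge0$, let $I_k$ be the closed interval with centre $M_k(u,v)$ and half-length $a\sqrt k$. Let $\widehat k$ be the smallest level such that $\bigcap_{\widehat k\le k\le m}I_k$ is not empty, and let $\Lambda(u,v;a)$ be the midpoint of this intersection. Our first estimator is
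\begin{equation}\label{est1}
\widehat N(\theta)=\Lambda\bigl(\theta,\theta;\,48\,C_0\sqrt{\kappa/n}\;\widehat s(\theta)^2\bigr).
\end{equation}
It is homogeneous of degree two, and it is computed from the numbers $\ip\theta{X_i}$ in $O(n\log n)$ operations.

Let $\mathcal N(\varrho)$ be the least number of closed $\|\cdot\|_G$-balls of radius $\varrho$, centred in $\Theta_\sigma$, that cover $\overline T$. Put
\[
H(T)=\inf_{0<\varrho\le1}\Bigl\{\log\mathcal N(\varrho)+\sum_i\min\{\varrho^2,\lambda_i/\sigma\}\Bigr\}.
\]

\begin{prop}\label{finite}
Let $\HH=\R^d$ and assume \eqref{kurt}. Let $T\subset\Sp$, $\sigma>0$ and
\[
\mathcal C=\min\bigl\{\Psi(w(T),d),\,H(T)\bigr\}.
\]
If $\kappa(\mathcal C+\log(1/\epsilon))\le cn$, then with probability at least $1-\epsilon$, for all $\theta\in T$,
\[
|\widehat N(\theta)-N(\theta)|\le C\max\{N(\theta),\sigma\}\sqrt{\frac\kappa n\bigl(\mathcal C+\log(1/\epsilon)\bigr)} .
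\]
With $\mathcal C=H(T)$, the same holds in any separable Hilbert space.
\end{prop}

The proof is in Section \ref{pf:finite}. The set $T$ may depend on $\mathrm P$ but not on the sample, while $\theta\in T$ may be chosen after seeing the data.

The geometric mean has a simple origin. A median at level $k$ tolerates a union bound over $e^k$ directions, and also perturbations of size $\sqrt{k/d}$ around them. A set of width $w$ lies within distance $Cw/\sqrt k$ of $e^k$ points. These two radii agree when $k$ is of order $w\sqrt d$. The logarithm is gained because a short increment rarely spoils a block, so that many more than $e^k$ short increments can be controlled together.

For finite $T$ we have $H(T)\le\log|T|$, so that in a fixed direction $\widehat N$ has the one-dimensional accuracy. For two further examples, let $G=I$.
\begin{itemize}
\item On the unit vectors with $s$ nonzero coordinates, the choice $\varrho^2=s/d$ gives $H(T)\le Cs\log(ed/s)$.
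\item On the larger set $\{\theta\in\Sp:\|\theta\|_1\le\sqrt s\}$, the standard bound $w(T)^2\le Cs\log(ed/s)$ gives $\Psi\le C\sqrt{sd}$. The estimator is then accurate when $sd\ll(n/\kappa)^2$, whereas \eqref{old} needs $d\ll n/\kappa$.
\end{itemize}

On the whole sphere we recover \eqref{old}, without the term $\log\log n$ and for all thresholds at once.

\begin{cor}
In any separable Hilbert space, with probability at least $1-\epsilon$,
\[
|\widehat N(\theta)-N(\theta)|\le C\beta\max\{N(\theta),\sigma\},\qquad
\beta=\sqrt{\frac\kappa n\Bigl(\frac{\Tr G}{\max\{N(\theta),\sigma\}}+\log\frac1\epsilon\Bigr)},
\]
for all $\theta\in\Sp$ and $\sigma>0$ such that $\beta\le c$.
\end{cor}

\begin{proof}
Taking $\varrho=1$ and the centre $0$ gives $H(\Sp)\le D_\sigma\le\Tr G/\sigma$. Apply Proposition \ref{finite} with $\sigma_j=2^{-j}\Tr G$ and $\epsilon_j=\epsilon\exp(-2^j)$, for every $j\ge0$ for which its hypothesis holds. Given $\theta$ and $\sigma$, use the smallest $j$ such that $\sigma_j\le\max\{N(\theta),\sigma\}$.
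\end{proof}

\section{The infinite-dimensional setting}\label{sec:inf}

The bound $\Psi(w,d)$ involves the ambient dimension. To replace $d$ by $D_\sigma$, we use the fact that the components of $\theta$ along small eigenvalues carry little energy. They can therefore be estimated at higher levels at little cost. To simplify notation, we suppose in this section that the sample has two halves of size $n$.

\emph{First half.} Let $\widehat s_1$ be the rough scale computed on this half, and let $\HH_0$ be the span of its observations. Choose, measurably, a positive semi-definite operator $A$ on $\HH_0$ and a number $\widehat r\ge0$ that minimize $\widehat r$ subject to
\begin{equation}\label{defA}
|\widehat s_1(u)^2-\ip u{Au}|\le\tfrac14\bigl(\ip u{Au}+\widehat r^{\,2}\|u\|^2\bigr),\qquad u\in\HH_0 .
\end{equation}
The minimum exists by compactness. Extend $A$ by zero on $\HH_0^\perp$. Put $2^J=2m$. For $0\le j\le J$, let $\Pi_j$ be the orthogonal projector on the span $V_j$ of the first $\min\{2^j,\operatorname{rank}A\}$ eigenvectors of $A$, the eigenvalues being in decreasing order.

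\emph{Second half.} From now on $M_k$, $\widehat s$ and $\Lambda$ are computed on this half. Given $\theta$, put $\theta_j=\Pi_j\theta-\Pi_{j-1}\theta$. Let $j_0$ be the smallest index in $\{0,\dots,J\}$ such that
\begin{equation}\label{defj0}
\sum_{j=j_0+1}^J2^{(j-j_0)/2}\,\widehat s(\theta_j)\le6\,\widehat s(\Pi_J\theta).
\end{equation}
Put $u_{j_0}=v_{j_0}=\Pi_{j_0}\theta$, and for $j>j_0$ put $u_j=\theta_j$ and $v_j=\Pi_j\theta+\Pi_{j-1}\theta$. Then $N(\Pi_J\theta)=\sum_{j\ge j_0}\ip{u_j}{Gv_j}$, and we define
\begin{equation}\label{est2}
\widetilde N(\theta)=\sum_{j=j_0}^J\Lambda(u_j,v_j;a_j),\qquad
a_j=C_1\sqrt{\kappa/n}\;\widehat s(u_j)\,\widehat s(\Pi_J\theta),
\end{equation}
where $C_1$ is a sufficiently large absolute constant.

\begin{prop}\label{hilbert}
Assume \eqref{kurt}. Let $\sigma>0$ satisfy $\kappa(D_\sigma+\log(1/\epsilon))\le cn$. Let $T\subset\{\theta\in\Sp:N(\theta)\ge\sigma\}$, and put $w=\max\{w(T),1\}$. With probability at least $1-\epsilon$,
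\[
\sup_{\theta\in T}\Bigl|\frac{\widetilde N(\theta)}{N(\theta)}-1\Bigr|
\le C\sqrt{\frac\kappa n\Bigl(\Psi(w,D_\sigma)+\frac1\sigma\sum_{i>m}\lambda_i+\log\frac1\epsilon\Bigr)} .
\]
\end{prop}

The proof is in Section \ref{pf:hilbert}. Each of the first two terms is at most $2D_\sigma$, so the bound is never of larger order than \eqref{old} at energy $\sigma$.

For example, let $\lambda_i=i^{-2}$ and write $D=D_\sigma$, which is of order $\sigma^{-1/2}$. Suppose that $1\le D\le c(n/\kappa)^{2/3}$, and that $w$ and $\log(1/\epsilon)$ are bounded. In units of $\sqrt{\kappa/n}$, the bound \eqref{old} at energy $\sigma$ is at least of order $D$, the bound through $H(\Sp)$ is of order $D^{1/2}$, and Proposition \ref{hilbert} gives $D^{1/4}$.

Like the estimator behind \eqref{old}, $\widehat N$ and $\widetilde N$ are not quadratic forms. Our numerical constants are much larger than those of \cite{Giu}, and we do not claim that \eqref{defA} can be solved efficiently.

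\section{Comparison with the classical empirical estimator}\label{sec:low}

Let $\overline N(\theta)=n^{-1}\sum_i\ip\theta{X_i}^2$. If $X$ is a centred Gaussian vector and $N\ge\sigma$ on $T$, then with probability at least $1-\epsilon$,
\begin{equation}\label{gauss}
\sup_{\theta\in T}\Bigl|\frac{\overline N(\theta)}{N(\theta)}-1\Bigr|\le C\sqrt{\frac{w(T)^2+\log(1/\epsilon)}n},
\end{equation}
as long as $w(T)^2+\log(1/\epsilon)\le n$; see for instance \cite{Dir}. The ideal strengthening of \eqref{old} would be one estimator that satisfies \eqref{gauss} on all sets, up to a factor depending on $\kappa$, under \eqref{kurt} alone. No such estimator exists. Below, an estimator $N^*$ is any measurable function of the sample and of $\theta$.

\begin{prop}\label{low1}
Let $d\ge2$, $\kappa\ge16$ and $0<w\le\sqrt d$. For every estimator $N^*$ there are a law on $\R^d$ satisfying \eqref{kurt}, with $\frac12I\preceq G\preceq2I$, and a finite set $T\subset\Sp$ with $w(T)\le w$ for $\sigma=1/2$, such that with probability at least $1/4$,
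\[
\max_{\theta\in T}\Bigl|\frac{N^*(\theta)}{N(\theta)}-1\Bigr|\ge c\min\Biggl\{1,\ \sqrt{\frac\kappa n\,w\sqrt{\frac d{\log d}}}\Biggr\}.
\]
\end{prop}

\begin{prop}\label{low2}
Let $\dim\HH=\infty$, $\kappa\ge3$, $1\le R\le n/\kappa$ and $w>0$. For every estimator $N^*$ there are a law satisfying \eqref{kurt}, with $\Tr G=1+R$, and a finite set $T\subset\Sp$ on which $N\ge\sigma=1/3$, with $w(T)\le w$, such that with probability at least $1/4$,
\[
\max_{\theta\in T}\Bigl|\frac{N^*(\theta)}{N(\theta)}-1\Bigr|\ge c\sqrt{\frac{\kappa R}n}.
\]
\end{prop}

Both are proved in Section \ref{pf:low}.

In Proposition \ref{low1} the distances are known up to a constant factor, as is assumed in \cite{BM}. Hence the loss with respect to \eqref{gauss} comes from not knowing $T$. The laws in that proposition have $D_\sigma=d$, and their tail term vanishes when $d\le m$. The term $\Psi$ in Propositions \ref{finite} and \ref{hilbert} is therefore optimal, up to a constant depending on $\eta$, whenever $w^2\le d^{1-\eta}$. For larger $w$, our upper and lower bounds on the error differ by a factor of at most $C(\log d)^{1/4}$. We have not closed this gap.

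Proposition \ref{low2} shows that the tail term cannot be removed from Proposition \ref{hilbert}. For its laws, $\Psi(1,D_\sigma)\le C\sqrt R$, while the tail term is of order $R$.

\section{Generalization}\label{sec:gen}

\subsection{Symmetric random matrices}
Let $\mathsf A$ be a random positive semi-definite matrix with mean $G$, such that $\E\ip\theta{\mathsf A\theta}^2\le\kappa N(\theta)^2$ for all $\theta$. Since $\ip u{\mathsf Av}^2\le\ip u{\mathsf Au}\ip v{\mathsf Av}$, the variance bound \eqref{var} below holds with $\ip u{\mathsf A_iv}$ in place of $\ip u{X_i}\ip v{X_i}$. This bound is our only use of \eqref{kurt}. Propositions \ref{finite} and \ref{hilbert} thus remain true, with $\HH_0$ the sum of the ranges of the matrices in the first half.

\subsection{Covariance operator}
If $X'$ is an independent copy of $X$, the Gram operator of $(X-X')/\sqrt2$ is the covariance of $X$. This vector satisfies \eqref{kurt} with constant $(\kappa+3)/2$ when $X-\E X$ satisfies it with constant $\kappa$. Both propositions therefore apply to the covariance after pairing the observations.

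\section{Proofs}\label{sec:proofs}

\subsection{Preliminary results}

A \emph{dictionary} of level $k$ consists of a weight $L\ge1$, a finite set $\mathcal A\subset\HH$ with $\log|\mathcal A|\le kL$, and a finite or countable family $(f_l)$ in $\HH$ with $\tau^2=\sum_lN(f_l)<\infty$. Let $\mathcal E$ be the closure of the set of finite sums $\sum_lx_lf_l$ with $\sum_lx_l^2\le1$. A \emph{word} is a vector $tu+z$ with $t\ge0$, $u\in\mathcal A+\mathcal E$ and $z\in\ker G$. The \emph{cost} of this representation is
\[
t\,e^{L/2}\bigl(N(u)+\tau^2/k\bigr)^{1/2}.
\]
We use three special cases.
\begin{itemize}
\item[(a)] If the family is empty, each $u\in\mathcal A$ has cost $e^{L/2}\|u\|_G$.
\item[(b)] Let $W$ be a subspace of dimension at most $d'$. Take $L=1$, $\mathcal A=\{0\}$ and a $\|\cdot\|_G$-orthonormal basis of $W$ modulo $\ker G$. Then each $u\in W$ has cost at most $\sqrt{e(1+d'/k)}\,\|u\|_G$.
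\item[(c)] Let $\alpha>0$ and $\beta\ge0$. Take $f_i=p_i/\sqrt{\alpha\lambda_i+\beta}$, where the $p_i$ are orthonormal eigenvectors of $G$ with $\lambda_i>0$. Then $\mathcal E+\ker G$ contains $\{u:\alpha N(u)+\beta\|u\|^2\le1\}$, and $\tau^2=\sum_{\lambda_i>0}\lambda_i/(\alpha\lambda_i+\beta)$.
\end{itemize}

\begin{lem}\label{master}
Fix a level $k$ and two lists of at most three dictionaries of level $k$. With probability at least $1-9e^{-k}$ the following holds. If $u$ is a sum of at most one word from each dictionary of the first list, with total cost $\alpha$, and $v$ is such a sum for the second list, with total cost $\beta$, then
\[
|M_k(u,v)-\ip u{Gv}|\le C_0\sqrt{\kappa k/n}\;\alpha\beta .
\]
\end{lem}

\begin{proof}
There are $q=1280k$ blocks, of size $b\ge n/(2q)$. For a block $B$, put
\[
\Delta_B(u,v)=\frac1b\sum_{i\in B}\ip u{X_i}\ip v{X_i}-\ip u{Gv}.
\]
Almost surely these bilinear forms vanish whenever one argument is in $\ker G$. By \eqref{kurt} and the Cauchy--Schwarz inequality,
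\begin{equation}\label{var}
\E\Delta_B(u,v)^2\le\kappa N(u)N(v)/b .
\end{equation}

Consider first one dictionary $(L,\mathcal A,(f_l))$ from the first list and one dictionary $(L',\mathcal A',(f'_l))$ from the second, both with finite families. Put $\ell=\max\{L,L'\}$ and
\[
\chi_B(u,v)=\mathbf 1\bigl\{\Delta_B(u,v)^2>320\,e^\ell\kappa N(u)N(v)/b\bigr\}.
\]
For fixed $u,v$, these indicators are independent with mean at most $e^{-\ell}/320$. Hence $\E\exp(\ell\sum_B\chi_B)\le e^{q/320}=e^{4k}$.

Under the prior $\nu$, let $a,a',y,y'$ be independent, with $a$ and $a'$ uniform on $\mathcal A$ and $\mathcal A'$, and with $y$ and $y'$ centred Gaussian of covariance $I/k$. Put $\tilde u=a+\sum y_lf_l$ and $\tilde v=a'+\sum y'_lf'_l$. By Fubini's theorem, Markov's inequality and the variational formula for the Kullback divergence $\mathcal K$, with probability at least $1-e^{-k}$ every probability measure $\nu'$ satisfies
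\[
\ell\int\sum_B\chi_B(\tilde u,\tilde v)\,\mathrm d\nu'\le\mathcal K(\nu',\nu)+5k .
\]
Let $u=a+\sum x_lf_l$ and $v=a'+\sum x'_lf'_l$, with $\sum x_l^2\le1$ and $\sum x_l'^2\le1$. Choose the measure $\nu'$ that fixes $a,a'$ and shifts $y,y'$ by $x,x'$. Then $\mathcal K(\nu',\nu)\le kL+kL'+k\le3k\ell$, so
\begin{equation}\label{count}
\int\sum_B\chi_B(\tilde u,\tilde v)\,\mathrm d\nu'\le8k .
\end{equation}

Under $\nu'$, the vectors $\tilde u-u$ and $\tilde v-v$ are independent and symmetric. Adding a symmetric random variable to a number does not decrease its absolute value, with probability at least $1/2$. Using this twice, we get $|\Delta_B(\tilde u,\tilde v)|\ge|\Delta_B(u,v)|$ with $\nu'$-probability at least $1/4$. By Markov's inequality, each of the bounds
\[
N(\tilde u)\le16\bigl(N(u)+\tau^2/k\bigr),\qquad N(\tilde v)\le16\bigl(N(v)+\tau'^2/k\bigr)
\]
fails with $\nu'$-probability at most $1/16$. Let $\alpha,\beta$ be the costs of $u,v$. Since $C_0^2\ge256\cdot320\cdot2560$, any block with
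\[
|\Delta_B(u,v)|>C_0\sqrt{\kappa k/n}\;\alpha\beta
\]
has $\int\chi_B\,\mathrm d\nu'\ge1/8$. By \eqref{count}, there are at most $64k=q/20$ such blocks.

This conclusion extends to countable families. Indeed, apply it to their initial segments, keeping the full values of $\tau$ and $\tau'$ in the costs. The resulting events decrease, and the bound on the number of blocks passes to the closure by continuity. By homogeneity it holds for all words.

Finally, take the union over the at most nine pairs of dictionaries and expand $\Delta_B(u,v)$ by bilinearity. All but at most $9q/20$ blocks satisfy the stated bound, and so does the median.
\end{proof}

\begin{lem}\label{lepski}
Let $k_0$ be a level. If $|M_k(u,v)-\mu|\le\frac12a\sqrt k+B$ at all levels $k\ge k_0$, where $B\ge0$, then $|\Lambda(u,v;a)-\mu|\le2a\sqrt{k_0}+6B$.
\end{lem}

\begin{proof}
If $a\sqrt m<2B$, then $\Lambda\in I_m$ gives an error of at most $\frac32a\sqrt m+B\le4B$. Otherwise, let $k_1\ge k_0$ be the smallest level with $a\sqrt{k_1}\ge2B$. Then $\mu\in I_k$ for all levels $k\ge k_1$, so both $\mu$ and $\Lambda$ lie in $I_{k_1}$. The error is at most $2a\sqrt{k_1}\le\max\{2a\sqrt{k_0},4\sqrt2B\}$.
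\end{proof}

Let $w\ge w(T)$ be positive. Talagrand's majorizing measure theorem \cite{Tal} provides sets $T_k\subset\overline T$ with $|T_k|\le2^k$, for $k=1,2,4,\dots$, and maps $\pi_k:\overline T\to T_k$, such that
\begin{equation}\label{mm}
\sum_k\sqrt k\,\delta_k(\theta)\le Cw\quad\text{for all }\theta\in\overline T,\qquad\text{where }\delta_k(\theta)=\|\theta-\pi_k\theta\|_G .
\end{equation}

\begin{lem}\label{chain}
Let $L\ge1$ be a power of two and $\rho\ge0$. Let $F=F'+F''$, where $F'$ and $F''$ are linear maps into a subspace $W$ of dimension at most $d'$. Suppose that $\|F'u\|_G\le6\|u\|_G$ on $\HH$ and $\|F''\theta\|_G\le6\rho$ on $\overline T$. At each level $k$ there are three dictionaries such that every $F\theta$, $\theta\in\overline T$, is a sum of at most one word from each, with total cost at most $3\|F\theta\|_G+Cb_k$, where
\[
b_k=\mathbf 1\{k<d'\}\Bigl[e^L\bigl(\delta_k(\theta)+\delta_{kL}(\theta)\bigr)+\sqrt{d'/k}\,\bigl(\delta_{kL}(\theta)+\rho\bigr)\Bigr].
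\]
\end{lem}

\begin{proof}
If $k\ge d'$, use (b) alone. Otherwise write
\[
F\theta=F'\pi_k\theta+F'(\pi_{kL}\theta-\pi_k\theta)+\bigl[F'(\theta-\pi_{kL}\theta)+F''\theta\bigr].
\]
Use (a) with the set $F'T_k$ and weight $1$ for the first term, (a) with the set $F'(T_{kL}-T_k)$ and weight $2L$ for the second, and (b) for the third. The three costs are at most
\[
\sqrt e\,\bigl(\|F\theta\|_G+6\rho+6\delta_k\bigr),\qquad6e^L(\delta_k+\delta_{kL}),\qquad6\sqrt{2ed'/k}\,(\delta_{kL}+\rho).\qedhere
\]
\end{proof}

Given $D\ge w^2/2$, put $x=D/w^2$. We always take for $L$ the largest power of two not exceeding $\max\{1,\frac18\log x\}$. Then $L\ge c\log(e+x)$ and $e^L\le Cx^{1/8}$. Since $\Psi=\Psi(w,D)=w^2\sqrt{x/\log(e+x)}$, it follows that
\begin{equation}\label{calc}
w\sqrt{D/L}\le C\Psi,\qquad e^Lw\log(e+D/\Psi)\le C\sqrt\Psi .
\end{equation}

\subsection{Proof of Proposition \ref{finite}}\label{pf:finite}

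By homogeneity, it is enough to bound $|\widehat N-N|$ on $\overline T$. Let $k_*$ be the smallest power of two that is at least $\mathcal C+\log(18/\epsilon)$. It is a level if $c$ is small enough. We claim that at each level $k\ge k_*$ there are at most three dictionaries in which every $\theta\in\overline T$ has total cost at most
\begin{equation}\label{cost}
3\|\theta\|_G+C\sqrt{k_*/k}.
\end{equation}

Suppose that $\mathcal C=H(T)$. Choose $\varrho$ for which the expression defining $H(T)$ is at most $k_*$, and let $\mathcal A$ be the corresponding set of centres. Each $\theta\in\overline T$ differs from a centre by a vector $h$ with $N(h)/\varrho^2+\sigma\|h\|^2\le5$. The dictionary with weight $1$, set $\mathcal A$ and the family (c) for this ellipsoid has $\tau^2\le5k_*$. This gives \eqref{cost}, in any separable Hilbert space.

Suppose that $\mathcal C=\Psi(w,d)$ with $w=w(T)$. We may assume $w>0$, since otherwise $H(T)=0$. Apply Lemma \ref{chain} with $F=F'=I$, $d'=d$ and $\rho=0$. By \eqref{mm}, and by \eqref{calc} with $D=d$,
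\[
b_k\le C\Bigl(\frac{e^Lw}{\sqrt k}+\frac{w\sqrt{d/L}}k\Bigr)\le C\sqrt{k_*/k}.
\]
This proves the claim.

By Lemma \ref{master}, with probability at least $1-18e^{-k_*}\ge1-\epsilon$, for all $\theta\in\overline T$ and all levels $k\ge k_*$,
\[
|M_k(\theta,\theta)-N(\theta)|\le C_0\sqrt{\kappa k/n}\,\bigl(18N(\theta)+Ck_*/k\bigr).
\]
At $k=m$, \eqref{defm} gives $|\widehat s(\theta)^2-N(\theta)|\le N(\theta)/4+Ck_*/m$. Hence $\widehat s(\theta)^2\le C$ and $N(\theta)\le\frac43\widehat s(\theta)^2+Ck_*/m$. Substituting the last bound, we obtain
\[
|M_k(\theta,\theta)-N(\theta)|\le24\,C_0\sqrt{\kappa k/n}\;\widehat s(\theta)^2+C\sqrt{\kappa k_*/n},\qquad k_*\le k\le m .
\]
Lemma \ref{lepski} now gives $|\widehat N(\theta)-N(\theta)|\le C\sqrt{\kappa k_*/n}$. \qed

\subsection{Proof of Proposition \ref{hilbert}}\label{pf:hilbert}

By homogeneity we work with $\theta\in\overline T$, so that $N(\theta)=1$ and $\sigma\|\theta\|^2\le1$. Put
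\[
D=D_\sigma,\qquad r^2=\frac1m\sum_{i>m}\lambda_i,\qquad\rho=\frac r{\sqrt\sigma}.
\]
The tail term of the proposition is $m\rho^2$. Since $\lambda_1\ge\sigma$, we have $D\ge1$, and so $w^2\le2D$. Let $k_*$ be the smallest power of two that is at least
\[
C_2\bigl(\Psi(w,D)+m\rho^2+\log(1/\epsilon)\bigr),
\]
where the absolute constant $C_2\ge1$ is fixed in Step 3. Let $2^{j_1}$ be the smallest power of two that is at least $4(D+k_*)$.

For $i>D$ we have $\lambda_i<\sigma$, so $\sum_{i>D}\lambda_i\le\sigma D$. If $c$ is small enough, it follows that $m\rho^2\le D$, $2^{j_1}\le m$ and $\rho\le1/10$.

\medskip\noindent\textbf{Step 1. The projectors.}
Use (c) with $\alpha=1$ and $\beta=r^2$, together with $\mathcal A=\{0\}$ and weight $1$. Then $\tau^2\le2m$, so at level $m$ every $u$ has squared cost at most $3e(N(u)+r^2\|u\|^2)$. By Lemma \ref{master} and \eqref{defm}, with probability at least $1-9e^{-m}$,
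\[
|\widehat s_1(u)^2-N(u)|\le\tfrac14\bigl(N(u)+r^2\|u\|^2\bigr),\qquad u\in\HH .
\]
We condition on a first half for which this holds. The compression of $G$ to $\HH_0$ satisfies \eqref{defA} with the value $r$, so $\widehat r\le r$. Moreover, \eqref{defA} extends to $\HH$, because $\widehat s_1(u)$ and $\ip u{Au}$ depend only on the projection of $u$ on $\HH_0$. Comparing the two inequalities gives
\begin{equation}\label{iso}
G\preceq2A+r^2I,\qquad A\preceq2G+r^2I .
\end{equation}
In particular, the $i$-th eigenvalue of $A$ is at most $2\lambda_i+r^2$. Since $\lambda_{2m}\le r^2$, we get
\begin{equation}\label{blocks}
N(\theta-\Pi_J\theta)\le7\rho^2,\qquad N(\theta_j)\le(4\lambda_{2^{j-1}}+3r^2)\|\theta_j\|^2 .
\end{equation}
Hence $0.7\le\|\Pi_J\theta\|_G\le1.3$ and
\begin{equation}\label{bias}
|N(\theta)-N(\Pi_J\theta)|\le7\rho\le C\sqrt{\kappa k_*/n}.
\end{equation}

If $Q$ is an orthogonal projector that commutes with $A$, then \eqref{iso} gives $N(Qu)\le4N(u)+3r^2\|u\|^2$. Let $E$ be the spectral projector of $G$ for the interval $[r^2,\infty)$. Then
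\[
N(QEu)\le7N(u),\qquad N(Q(I-E)u)\le7r^2\|u\|^2 .
\]
Thus Lemma \ref{chain} applies to each of the maps $F=\Pi_j$ and $F=\Pi_j\pm\Pi_{j-1}$, with $F'=FE$, $F''=F(I-E)$, $W=V_j$ and $d'=2^j$. We write $b_{j,k}$ for the resulting quantity $b_k$. Note also that $\|F\theta\|_G\le7$ for these maps.

\medskip\noindent\textbf{Step 2. The index $j_0$.}
By (b), Lemma \ref{master} and \eqref{defm}, with probability at least $1-9e^{-m}$,
\begin{equation}\label{scale}
\tfrac34N(u)\le\widehat s(u)^2\le\tfrac54N(u),\qquad u\in V_J .
\end{equation}
Since $2^{j_1-1}\ge D$, we have $\sum_{j>j_1}2^j\lambda_{2^{j-1}}\le4\sum_{i>2^{j_1-1}}\lambda_i\le4\sigma D$. Also $\sum_{j\le J}2^jr^2\le4mr^2\le4\sigma D$. By \eqref{blocks} and the Cauchy--Schwarz inequality,
\[
\sum_{j>j_1}2^{(j-j_1)/2}\|\theta_j\|_G\le\bigl(28\,\sigma D\,2^{-j_1}\bigr)^{1/2}\|\theta\|\le\sqrt7 .
\]
On the event \eqref{scale} we have $0.6\le\widehat s(\Pi_J\theta)\le1.5$, so the index $j_1$ satisfies \eqref{defj0}. Therefore $j_0\le j_1$. Using \eqref{defj0} and \eqref{scale} again, we obtain
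\begin{equation}\label{sumu}
\sum_{j\ge j_0}2^{(j-j_0)/2}\|u_j\|_G\le C .
\end{equation}

\medskip\noindent\textbf{Step 3. The medians.}
Put $k_j=k_*\max\{1,2^{j-j_1}\}$, which is a level for all $j\le J$. For every $j$ and every level $k\ge k_j$, apply Lemmas \ref{master} and \ref{chain} to the pairs of maps $(\Pi_j,\Pi_j)$ and, if $j\ge1$, $(\Pi_j-\Pi_{j-1},\Pi_j+\Pi_{j-1})$. Including Steps 1 and 2, the total probability of failure is at most $Cj_1e^{-k_*}$. Since $w\ge1$, we have $k_*\ge\Psi(1,D)$, so $j_1\le C\log(2k_*)$. The probability of failure is thus at most $\epsilon$ if $C_2$ is large enough. On the remaining event, for all $\theta\in\overline T$, all $j\ge j_0$ and all levels $k\ge k_j$,
\begin{equation}\label{links}
|M_k(u_j,v_j)-\ip{u_j}{Gv_j}|\le C\sqrt{\kappa k/n}\,\bigl(\|u_j\|_G+b_{j,k}\bigr)(1+b_{j,k}).
\end{equation}

\medskip\noindent\textbf{Step 4. Summation.}
Put $\omega=2^{j_1}/k_*$, so that $4\le\omega\le8(1+D/k_*)$. By \eqref{calc} and the definition of $k_*$,
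\begin{equation}\label{omega}
e^Lw\log\omega\le C\sqrt{k_*},\qquad w\sqrt{\omega/L}\le C\sqrt{k_*},\qquad\rho^2\omega\le1 .
\end{equation}
If $k\ge k_j$, then $k\ge k_*$ and $2^j\le\omega k$. So \eqref{mm} and \eqref{omega} give
\[
b_{j,k}\le C\Bigl(\frac{e^Lw}{\sqrt{k_*}}+\frac{w\sqrt{\omega/L}}{\sqrt{k_*}}+\rho\sqrt\omega\Bigr)\le C .
\]
None of the constants so far depends on $C_1$. By \eqref{scale}, if $C_1$ is large enough, the right-hand side of \eqref{links} is at most $\frac12a_j\sqrt k+B_j$, where
\[
B_j=C\sqrt{\kappa/n}\,\max_{k\ge k_j}\sqrt k\,b_{j,k}.
\]
Lemma \ref{lepski} then yields
\[
|\widetilde N(\theta)-N(\Pi_J\theta)|\le\sum_{j\ge j_0}\bigl(2a_j\sqrt{k_j}+6B_j\bigr).
\]
Since $k_j\le k_*2^{j-j_0}$, \eqref{sumu} gives $\sum_ja_j\sqrt{k_j}\le C\sqrt{\kappa k_*/n}$. For the terms $B_j$, we exchange the order of summation and use \eqref{mm} and \eqref{omega}:
\begin{align*}
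\sum_j\max_{k\ge k_j}\sqrt k\,b_{j,k}
&\le\sum_k\ \sum_{j:\,k<2^j\le\omega k}\Bigl[e^L\sqrt k\,(\delta_k+\delta_{kL})+2^{j/2}\delta_{kL}\Bigr]+\rho\sum_{j\le J}2^{j/2}\\
&\le C\bigl(e^Lw\log\omega+w\sqrt{\omega/L}+\rho\sqrt m\bigr)\le C\sqrt{k_*}.
\end{align*}
Together with \eqref{bias}, this gives $|\widetilde N(\theta)-N(\theta)|\le C\sqrt{\kappa k_*/n}$. \qed

\subsection{Proof of Propositions \ref{low1} and \ref{low2}}\label{pf:low}

Both proofs find, inside a set of small width, a direction that looks on the sample exactly like a fixed direction of different energy. Let $\mathrm P=(1-p)\mathrm P_0+p\mathrm P_1$ be a law on a Euclidean space, where $\mathrm P_0$ is invariant under the orthogonal group and $\mathrm P_1$ has finite support. We call an observation \emph{marked} if it is drawn from $\mathrm P_1$.

\begin{lem}\label{rot}
Let $\theta'\in\Sp$, let $T_0\subset\Sp$ be finite, and let $0<\eta\le1$. Suppose that for every $\theta\in T_0$ the numbers $N(\theta)$ and $N(\theta')$ are positive, and that one is at least $1+\eta$ times the other. Suppose also that, with probability at least $1/2$, some $\theta\in T_0$ satisfies $\ip\theta{X_i}=\ip{\theta'}{X_i}$ for all marked $X_i$. Then for every estimator $N^*$ there are an orthogonal map $U$ and a set $T$, equal to $\{U\theta'\}$ or to $UT_0$, such that under the image of $\mathrm P$ by $U$ the maximal relative error on $T$ is at least $\eta/3$ with probability at least $1/4$.
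\end{lem}

\begin{proof}
Let $U$ be Haar distributed and independent of the sample. Condition on the marks and on the marked observations, in the event that a suitable $\theta$ exists. The reflection $O$ in the hyperplane $(\theta-\theta')^\perp$ exchanges $\theta$ and $\theta'$, fixes the marked observations and preserves the law of the others. Since $UO$ is again Haar distributed, $(U\theta,UX_1,\dots,UX_n)$ and $(U\theta',UX_1,\dots,UX_n)$ have the same conditional law. So do the estimates at $U\theta$ and at $U\theta'$.

No number has a relative error below $\eta/3$ with respect to both $N(\theta)$ and $N(\theta')$. Hence the two conditional probabilities of an error of at least $\eta/3$ add up to at least one. After averaging, the probabilities of such an error on $\{U\theta'\}$ and on $UT_0$ add up to at least $1/2$. One of them is at least $1/4$, and this remains true for some fixed $U$.
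\end{proof}

For every $d\ge1$ there is a vector $Z$ of $d$ four-wise independent uniform signs that takes at most $(2d)^4$ values. It is obtained by evaluating a uniform polynomial of degree at most three at $d$ points of a field of characteristic two and size at most $2d$, and keeping one bit of each value; see \cite{Jof}. It satisfies $\E\ip uZ^2=\|u\|^2$ and $\E\ip uZ^4\le3\|u\|^4$. We also use the standard bound $w(T)\le\varrho\sqrt{2\log|T|}$, valid when $\overline T$ lies in a $\|\cdot\|_G$-ball of radius $\varrho$.

\begin{proof}[Proof of Proposition \ref{low1}]
Put $\mu=\min\{c'w\sqrt{d/\log d},\,n/\kappa\}$, where the absolute constant $c'$ is small enough that $\mu\le(d-1)/16$. Put
\[
p=\frac\mu n\le\frac1{16},\qquad\xi=\Bigl(\frac\kappa{8p}\Bigr)^{1/4},\qquad\eta=p\xi^2=\sqrt{\frac{\kappa\mu}{8n}} .
\]
Let $\theta'$ be the last coordinate vector, and let $Z$ be a four-wise independent sign vector in the hyperplane $W=\theta'^\perp$. Let $\mathrm P_0$ be the standard Gaussian law and $\mathrm P_1$ the law of $\xi Z$. Then $G$ has the eigenvalue $1-p$ on $\theta'$ and the eigenvalue $1-p+\eta$ on $W$. The kurtosis is at most $(3+3\kappa/8)/(1-p)^2\le\kappa$.

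Let $Q$ be the orthogonal projector on the span of the marked observations. Its range lies in $W$, and $\E\Tr Q\le\mu$. So some unit vector $\theta_0\in W$ has $\E\|Q\theta_0\|^2\le\mu/(d-1)$. By Markov's inequality, with probability at least $1/2$ there are at most $4\mu$ marked observations and
\[
\|Q\theta_0\|\le\varrho:=2\sqrt{\mu/(d-1)}\le1/2 .
\]
On this event put $\theta=(\theta_0-Q\theta_0)/\|\theta_0-Q\theta_0\|$. This is a unit vector of $W$ with $\|\theta-\theta_0\|\le2\varrho$. Like $\theta'$, it is orthogonal to all marked observations.

Let $T_0$ be the set of all vectors that can be obtained in this way. Each is determined by at most $4\mu$ values of $Z$, so $\log|T_0|\le C\mu\log d$. Since $G$ is a multiple of the identity on $W$,
\[
w(T_0)\le2\varrho\sqrt{2\log|T_0|}\le C\mu\sqrt{\frac{\log d}d}\le w
\]
if $c'$ is small enough. A singleton has width zero, and $N(\theta)\ge(1+\eta)N(\theta')$ on $T_0$. Lemma \ref{rot} completes the proof.
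\end{proof}

\begin{proof}[Proof of Proposition \ref{low2}]
We work in a subspace of dimension $d+2$, with $d$ large. Let $e_1,e_2$ be orthonormal vectors of this subspace. Let $Z$ be a four-wise independent sign vector in their orthogonal complement, and let $Y$ be an independent uniform sign. Put
\[
p=\frac3\kappa,\qquad\mu=4np,\qquad\eta=\sqrt{\frac R{2\mu}}=\sqrt{\frac{\kappa R}{24n}} .
\]
Let $\mathrm P_0$ be the point mass at zero and $\mathrm P_1$ the law of $p^{-1/2}(Ye_1+\sqrt{R/d}\,Z)$. The kurtosis is at most $3/p=\kappa$. The operator $G$ has the eigenvalue $1$ on $e_1$, the eigenvalue $0$ on $e_2$, and the eigenvalue $R/d$ with multiplicity $d$.

With probability at least $3/4$ there are at most $\mu$ marked observations. Given such marks, the matrix $(\ip{Z_i}{Z_j}/d)$, indexed by the marked observations, is at expected squared Frobenius distance at most $\mu^2/d$ from the identity. So if $d\ge16\mu^2$, then with probability at least $1/2$ there are at most $\mu$ marked observations and this matrix is at least $I/2$. On this event, the least-norm solution $h$ of the equations
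\[
\sqrt{R/d}\,\ip h{Z_i}=\eta Y_i,\qquad X_i\text{ marked},
\]
has $\|h\|^2\le2\mu\eta^2/R=1$. Put
\[
\theta'=(1+\eta)e_1+e_2,\qquad\theta=e_1+h+\sqrt{(1+\eta)^2-\|h\|^2}\;e_2 .
\]
These vectors have the same norm, which is at most $\sqrt3$, and the same inner product with every marked observation. For large $d$,
\[
N(\theta')=(1+\eta)^2,\qquad1\le N(\theta)\le1+R/d\le1+\eta .
\]
Divide all these vectors by their common norm, and let $T_0$ be the set of possible values of $\theta$. Then $N\ge1/3$ on $T_0$ and at $\theta'$, and $\log|T_0|\le C\mu\log d$. The set $\overline T_0$ lies within $\|\cdot\|_G$-distance $2\sqrt{R/d}$ of $e_1$. Therefore $w(T_0)\le C\sqrt{R\mu\log(d)/d}$, which is at most $w$ for large $d$. Lemma \ref{rot} completes the proof.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AM} P. Abdalla and S. Mendelson. Covariance estimation with direction dependence accuracy. arXiv:2402.08288.
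\bibitem{AZ} P. Abdalla and N. Zhivotovskiy. Covariance estimation: optimal dimension-free guarantees for adversarial corruption and heavy tails. arXiv:2205.08494.
\bibitem{BM} D. Bartl and S. Mendelson. Uniform mean estimation via generic chaining. arXiv:2502.15116.
\bibitem{Cat} O. Catoni. PAC-Bayesian bounds for the Gram matrix and least squares regression with a random design. arXiv:1603.05229.
\bibitem{CG} O. Catoni and I. Giulini. Dimension-free PAC-Bayesian bounds for matrices, vectors, and linear least squares regression. arXiv:1712.02747.
\bibitem{Dep} J. Depersin. Robust subgaussian estimation with VC-dimension. arXiv:2004.11734.
\bibitem{DLLO} L. Devroye, M. Lerasle, G. Lugosi and R. I. Oliveira. Sub-Gaussian mean estimators. \emph{Ann. Statist.} 44 (2016).
\bibitem{Dir} S. Dirksen. Tail bounds via generic chaining. \emph{Electron. J. Probab.} 20 (2015).
\bibitem{Giu} I. Giulini. Robust dimension-free Gram operator estimates. arXiv:1511.06259.
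\bibitem{Jof} A. Joffe. On a set of almost deterministic $k$-independent random variables. \emph{Ann. Probab.} 2 (1974).
\bibitem{LM} G. Lugosi and S. Mendelson. Multivariate mean estimation with direction-dependent accuracy. arXiv:2010.11921.
\bibitem{MZ} S. Mendelson and N. Zhivotovskiy. Robust covariance estimation under $L_4$--$L_2$ norm equivalence. arXiv:1809.10462.
\bibitem{MiZ} A. Minasyan and N. Zhivotovskiy. Statistically optimal robust mean and covariance estimation for anisotropic Gaussians. arXiv:2301.09024.
\bibitem{ORe} R. I. Oliveira and L. Resende. Trimmed sample means for robust uniform mean estimation and regression. arXiv:2302.06710.
\bibitem{OR} R. I. Oliveira and Z. F. Rico. Improved covariance estimation: optimal robustness and sub-Gaussian guarantees under heavy tails. arXiv:2209.13485.
\bibitem{ORT} R. I. Oliveira, Z. F. Rico and P. Thompson. Robust dimension-free estimation of simple random tensors: optimal guarantees under heavy tails and adversarial contamination. arXiv:2609.00675.
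\bibitem{OsR} D. Ostrovskii and A. Rudi. Affine invariant covariance estimation for heavy-tailed distributions. arXiv:1902.03086.
\bibitem{Tal} M. Talagrand. \emph{Upper and Lower Bounds for Stochastic Processes}. Second edition, Springer, 2021.
\end{thebibliography}

\end{document}
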